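# A direct proof that the least squares mean is monotone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson and Lim proved that the weighted least squares mean is monotone on every Loewner–Heinz space of nonpositive curvature, and in particular on positive definite matrices. Their proof and its later simplifications exhibit the mean as a limit of other monotone means. We give a half-page proof of the full theorem directly from the definitions. The order is a closed subset of $M\times M$ that is stable under midpoints, and one inequality shows that any such set is stable under least squares means.

## 1. The theorem and its earlier proofs

An **NPC space** is a complete metric space $(M,d)$ in which, for all $x,y$, there is a point $x\#y$ satisfying the semiparallelogram law

$$
d^2(z,x\#y)\le \tfrac12 d^2(z,x)+\tfrac12 d^2(z,y)-\tfrac14 d^2(x,y)\qquad\text{for all } z\in M. \tag{1}
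$$

Taking $z=x$ and $z=y$ and using the triangle inequality gives

$$
d(x,x\#y)=d(y,x\#y)=\tfrac12 d(x,y). \tag{2}
$$

Taking $z$ to be any midpoint of $x$ and $y$ shows that $x\#y$ is the only one.

Fix weights $w_1,\dots,w_n>0$ with sum $1$. The **weighted least squares mean** $G(x_1,\dots,x_n)$, also called the Karcher mean or barycenter, is the minimizer of

$$F(z)=\sum_i w_i\,d^2(z,x_i).$$

It exists and is unique for the usual reason. Averaging (1) gives $\frac14d^2(u,v)\le\frac12F(u)+\frac12F(v)-\inf F$, so every minimizing sequence is Cauchy.

A **Loewner–Heinz NPC space** is an NPC space with a closed partial order such that $x\le y$ and $x'\le y'$ imply $x\#x'\le y\#y'$.

**Theorem** (Lawson–Lim [7, Theorem 6.3]). *In a Loewner–Heinz NPC space, if $x_i\le y_i$ for all $i$, then*

$$G(x_1,\dots,x_n)\le G(y_1,\dots,y_n).$$

The case of positive definite matrices had been conjectured by Bhatia and Holbrook [2].

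### Earlier proofs

Most earlier proofs use the *inductive means* of a sequence $a_1,a_2,\dots$. One starts at $a_1$, and at step $k$ moves the fraction $1/k$ of the way towards $a_k$.

* Lawson and Lim [7] draw the $a_k$ at random from the data and apply Sturm's strong law of large numbers for NPC spaces [11, Theorem 4.7].
* Bhatia and Karandikar [3], working with matrices, replace the strong law by a weak law, obtained from the variance inequality and counting arguments.
* Holbrook [5] shows, for matrices, that it suffices to run through the data cyclically. Lim and Pálfia [9] prove a weighted deterministic version in all NPC spaces. See also Ghiglioni [4].
* For matrices, Lim and Pálfia [8] take a different route. They construct monotone power means as fixed points and prove that these converge to $G$.

Each proof constructs auxiliary means, proves that they are monotone, and needs a theorem that they converge to $G$. These convergence theorems are of independent interest, and they carry most of the work.

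### What is new

The proof below needs no auxiliary means and no convergence theorem. It also uses no probability, counting, variance inequality, fixed point theorem or nearest point projection. It uses (1), (2) and the fact that $G$ minimizes $F$, and it cites no other result.

The main observation is that monotonicity is a convexity property of the set $\{(x,y):x\le y\}$. To my knowledge, the theorem has not been proved this way before.

The ingredients have precedents in Sturm's paper [11]. That closed convex sets contain barycenters is classical [11, Proposition 6.1], and is usually derived from the nearest point projection. We prove the case we need from scratch, by an averaging step similar to the one-step estimate in Sturm's law of large numbers. Sturm also passes to a product space to prove his contraction property [11, Theorem 6.3].

Section 2 contains the entire proof. Section 3 specializes to matrices and recovers continuity, joint concavity and the arithmetic–geometric–harmonic inequalities from the same lemma. Section 4 gives an independent short proof for matrices that starts from the Karcher equation.

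## 2. The proof

**Lemma.** *Let $C$ be a closed subset of an NPC space such that $q\#c\in C$ whenever $q,c\in C$. If $c_1,\dots,c_n\in C$, then $G(c_1,\dots,c_n)\in C$.*

*Proof.* Let $p$ minimize $F(z)=\sum_i w_i\,d^2(z,c_i)$, and put $r=\inf_{q\in C}d(p,q)$. We claim that for all $q,c\in C$ and $t=1,\frac12,\frac14,\dots$,

$$
r^2\le(1-t)\,d^2(p,q)+t\,d^2(p,c)-t(1-t)\,d^2(q,c). \tag{3}
$$

For $t=1$ this holds by the definition of $r$. If it holds for $t$, apply it with $q\#c\in C$ in place of $c$. By (1) and (2),

$$
\begin{aligned}
r^2&\le(1-t)\,d^2(p,q)+t\Big[\tfrac12d^2(p,q)+\tfrac12d^2(p,c)-\tfrac14d^2(q,c)\Big]-\tfrac{t(1-t)}4\,d^2(q,c)\\
&=\big(1-\tfrac t2\big)d^2(p,q)+\tfrac t2\,d^2(p,c)-\tfrac t2\big(1-\tfrac t2\big)d^2(q,c),
\end{aligned}
$$

which is (3) for $t/2$.

Now put $c=c_i$ in (3) and average with the weights $w_i$. Since $F(q)\ge F(p)$,

$$
r^2\le(1-t)\,d^2(p,q)+tF(p)-t(1-t)F(q)\le(1-t)\,d^2(p,q)+t^2F(p).
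$$

Taking the infimum over $q\in C$ gives $r^2\le(1-t)r^2+t^2F(p)$, that is, $r^2\le tF(p)$. Since $t$ can be arbitrarily small, $r=0$. As $C$ is closed, $p\in C$. ∎

**Proof of the Theorem.** Give $M\times M$ the complete metric defined by

$$d^2\big((x,y),(x',y')\big)=d^2(x,x')+d^2(y,y').$$

Adding two copies of (1) shows that this is an NPC space whose midpoints are computed coordinatewise. Least squares means are also computed coordinatewise, because the function to be minimized is a sum of one function of each coordinate.

By hypothesis, $C=\{(x,y):x\le y\}$ is closed, is stable under midpoints, and contains each $(x_i,y_i)$. By the Lemma it contains their mean, which is $\big(G(x_1,\dots,x_n),\,G(y_1,\dots,y_n)\big)$. ∎

**Remark.** The order axioms were never used, and completeness served only to make $G$ exist. The same argument applies to any closed, midpoint-stable subset of a finite product of NPC spaces.

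## 3. Matrices, and the other properties of the mean

Let $\mathbb P$ be the set of real or complex positive definite $m\times m$ matrices. Give it the Loewner order and the trace metric $\delta(A,B)=\|\log(A^{-1/2}BA^{-1/2})\|_2$, where $\|\cdot\|_2$ is the Frobenius norm. We use the same classical two-variable facts as [7]; see [1, Chapters 4 and 6].

* $(\mathbb P,\delta)$ is an NPC space with the usual topology, inversion is an isometry, and the midpoint is $A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$.
* The map $(A,B)\mapsto A\#B$ is monotone and jointly concave, and $A\#B\le\frac12(A+B)$.

Thus $\mathbb P$ is a Loewner–Heinz NPC space. Writing $\mathbf A=(A_1,\dots,A_n)$, we obtain the Bhatia–Holbrook conjecture with arbitrary weights.

**Corollary 1.** *If $A_i\le B_i$ in $\mathbb P$ for all $i$, then $G(\mathbf A)\le G(\mathbf B)$.*

The other three properties that Lawson and Lim derive from Sturm's theory follow by changing the set $C$.

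**Corollary 2.** *For $\mathbf A,\mathbf B\in\mathbb P^n$ and $0\le s\le1$:*

(a) $sG(\mathbf A)+(1-s)G(\mathbf B)\le G(s\mathbf A+(1-s)\mathbf B)$;

(b) $\big(\sum_i w_iA_i^{-1}\big)^{-1}\le G(\mathbf A)\le\sum_i w_iA_i$.

*In every NPC space $M$, for $\mathbf x,\mathbf y\in M^n$:*

(c) $d(G(\mathbf x),G(\mathbf y))\le\sum_i w_i\,d(x_i,y_i)$. *In particular, $G$ is continuous.*

*Proof.* Each set $C$ below is closed. A Euclidean space is an NPC space in which $G$ is the weighted arithmetic mean.

(a) Let $C=\{(A,B,Z)\in\mathbb P^3: sA+(1-s)B\le Z\}$. It is stable under midpoints because

$$
s(A\#A')+(1-s)(B\#B')\le\big(sA+(1-s)B\big)\#\big(sA'+(1-s)B'\big)\le Z\#Z'.
$$

Apply the Lemma to the points $(A_i,\,B_i,\,sA_i+(1-s)B_i)$.

(b) Let $\mathbb H$ be the Euclidean space of Hermitian matrices, and let $C=\{(A,H)\in\mathbb P\times\mathbb H:A\le H\}$. It is stable under midpoints because $A\#A'\le\frac12(A+A')\le\frac12(H+H')$. The Lemma applied to the points $(A_i,A_i)$ gives the upper bound. The lower bound follows because inversion reverses the order and, being a bijective isometry, commutes with $G$.

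(c) For $a,b,c\in M$, two applications of (1), together with (2), give

$$
d^2(a\#b,a\#c)\le\tfrac18d^2(a,b)+\tfrac12d^2(a\#b,c)-\tfrac14d^2(a,c)\le\tfrac14d^2(b,c).
$$

The triangle inequality through $x\#y'$ then yields $d(x\#x',y\#y')\le\frac12d(x,y)+\frac12d(x',y')$. Hence $C=\{(x,y,u)\in M\times M\times\mathbb R:d(x,y)\le u\}$ is stable under midpoints. Apply the Lemma to the points $(x_i,y_i,d(x_i,y_i))$. ∎

## 4. A second proof for matrices

The matrix mean is often introduced through the first-order condition for the minimum [6, 10], known as the Karcher equation. It says that $X=G(\mathbf A)$ satisfies $\sum_i w_i\log(X^{-1/2}A_iX^{-1/2})=0$. Equivalently,

$$
\sum_i w_i\,L(X,A_i)=0,\qquad\text{where}\quad L(X,A)=X^{-1/2}\log\big(X^{-1/2}AX^{-1/2}\big)X^{-1/2}. \tag{4}
$$

From this starting point, Corollary 1 needs neither curvature nor the two-variable mean.

*Second proof of Corollary 1.* The scalar identity $\log a=\int_0^\infty\big(\frac1{1+s}-\frac1{s+a}\big)\,ds$ and the spectral theorem give

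$$
L(X,A)=\int_0^\infty\Big(\frac{X^{-1}}{1+s}-(sX+A)^{-1}\Big)\,ds. \tag{5}
$$

Let $X=G(\mathbf A)$ and $Y=G(\mathbf B)$. Let $\lambda>0$ be the least number with $X\le\lambda Y$, and put $Z=\lambda Y$. Then $Z-X$ is singular, so $Xu=Zu$ for some $u\neq0$. Put $v=Xu$, and scale $u$ so that

$$v^*X^{-1}v=v^*Z^{-1}v=1.$$

Since $sX+A_i\le sZ+B_i$ for $s\ge0$ and inversion reverses the order, (5) gives

$$
v^*L(X,A_i)v\le v^*L(Z,B_i)v=\lambda^{-1}\,v^*L(Y,B_i)v-\log\lambda,
$$

where the equality follows from the definition of $L$. Averaging with the weights $w_i$ and using (4) for both $X$ and $Y$ gives $0\le-\log\lambda$. Hence $\lambda\le1$ and $X\le Y$. ∎
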